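\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\KP}{\operatorname{KP}}

\title{Non-existence of a PDE for the KPZ distribution and a family of integrable initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents
\bigbreak

Quastel and Remenik \cite{QR} discovered that the one-point distribution function of the KPZ fixed point \cite{MQR} is a $\tau$-function of the Kadomtsev--Petviashvili (KP) equation, for every deterministic initial profile; see \cite{QRo,Ro} for recent developments. The fixed point describes the large scale behaviour of the KPZ equation, whose solution is $h=\log Z$, with
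\begin{equation}
\p_tZ=\tfrac12\p_x^2Z+\xi Z,\qquad Z(0,\cdot)=\mu .
\end{equation}
Here $\xi$ is space-time white noise and $\mu$ is a positive measure, possibly random, independent of $\xi$. At finite time the distribution function is replaced by
\begin{equation}
G_\mu(t,x,r):=\E\exp\bigl(-e^{t/24-r}Z(t,x)\bigr),\qquad \phi_\mu:=\p_r^2\log G_\mu ,
\end{equation}
the expectation being over $\xi$ and $\mu$.

For a short list of data, $G_\mu$ is known to be a Fredholm determinant: the narrow wedge $\mu=\delta_0$ \cite{ACQ,CLR,Do,SS}, the half-Brownian and spiked data \cite{BCF,CQ,IS}, and their two-sided versions with log-gamma sources at the origin \cite{BCFV,TV}. From such formulae it was found in \cite{QR,LD} that, for narrow wedge and Brownian data, $\phi_\mu$ again solves the KP equation
\begin{equation}\label{KP}
\KP(\phi):=\p_r\Bigl(\p_t\phi+\tfrac12\phi\,\p_r\phi+\tfrac1{24}\p_r^3\phi\Bigr)+\tfrac12\p_x^2\phi=0 .
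\end{equation}
Le Doussal \cite{LD} rewrote (\ref{KP}) as a recursion for the cumulants of $Z$, and noticed that the known cumulants for flat data violate it. He also argued, by the replica method, that (\ref{KP}) should hold whenever the overlap of the data with the Bethe states factorizes. Whether (\ref{KP}) holds beyond the special data above is recorded as unknown in Remenik's ICM survey \cite{Re}.

The flat case still leaves room for a deformation of KP, or for an equation of higher order. So our {\bf first question} is: {\em does the one-point law of the KPZ equation obey some closed equation for general initial data, as that of the fixed point does?} It does not. Let $\cX$ be the set of functions $\mu=e^{h_0}$, with $h_0$ smooth and bounded together with each of its derivatives. This is an open convex cone in the Fr\'echet space $C_b^\infty(\R)$. Let $j^kG\in\R^{\binom{k+3}{3}}$ be the vector of all partial derivatives of $G$ in $(t,x,r)$ of order at most $k$.

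\begin{theorem}\label{T1}
{\rm(i)} Fix $k\ge0$ and a point $(t,x,r)$ with $t>0$. As $\mu$ runs through any non-empty open subset of $\cX$, the vectors $j^kG_\mu(t,x,r)$ fill a set with non-empty interior.

{\rm(ii)} For all $\mu$ in a dense $G_\delta$ subset of $\cX$, the function $G_\mu$ satisfies no non-trivial polynomial equation $P(t,x,r,j^kG)=0$, of any order, on any non-empty open set.
\end{theorem}

Part (i) excludes every PDE common to an open set of data, whether algebraic or not, and with arbitrary dependence on $(t,x,r)$. The proof expands $G_\mu$ in the moments of $Z$ (section 1). Apart from the heat equation for the mean, the derivatives of these moments satisfy no algebraic relation (section 2), and the theorem follows from this (section 3).

\bigbreak

Our {\bf second question} is then: {\em which initial data do lead to KP?} For deterministic data there is a complete answer. Write $p_t(x)=(2\pi t)^{-1/2}e^{-x^2/2t}$.

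\begin{theorem}\label{T2}
Let $\mu\neq0$ be a deterministic positive measure with $\int e^{-ay^2}\mu(dy)<\infty$ for all $a>0$. As $r\to+\infty$, in the sense of distributions in $(t,x)$,
\begin{equation}\label{defect}
\KP(\phi_\mu)=-\frac{e^{t/12-2r}}{t}\iint|y-y'|\,p_t(x-y)p_t(x-y')\mu(dy)\mu(dy')+O(e^{-3r}).
\end{equation}
The function $\phi_\mu$ solves (\ref{KP}) on some non-empty open set if and only if $\mu$ is a point mass.
\end{theorem}

Among random data, on the other hand, there is a family of solutions with a whole measure as its parameter. For $\beta\in\R$, let $\cF_\beta$ be the set of functions $f=e^\psi$, with $\psi$ holomorphic off $(-\infty,\beta]$, real on $(\beta,\infty)$, and
\begin{equation}\label{class}
\psi''(z)=\theta+\int\frac{2\,\lambda(ds)}{(z-s)^3}.
\end{equation}
Here $\theta\ge0$, and $\lambda$ is any positive measure on $(-\infty,\beta]$ integrating $(1+|s|)^{-3}$. Up to a constant and a shift of $z$, these are the Laplace transforms of the infinitely divisible laws with positive jumps and a completely monotone L\'evy density; compare \cite{Bo}. To $f$ we attach the function $\Pi=e^\Psi$ given by
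\begin{equation}\label{Pi}
\Psi'''(z)=\theta+\sum_{j\ge0}\int\frac{6\,\lambda(ds)}{(z+j-s)^4},\qquad \Psi(z+1)-\Psi(z)=\psi(z).
\end{equation}
The first equation gives $\int_z^{z+1}\Psi'''=\psi''(z)$, so the second one can be satisfied, and it fixes $\Psi$ up to a constant. We take $\Psi$ real on $(\beta,\infty)$.

For $c>\beta$, let $\cC_c=\{c-|y|+iy:y\in\R\}$, oriented upwards, and put $n_v=\lfloor|\im v|\rfloor+1$. Given $u>0$, define a complex measure $\nu$ on pairs $(v,w)$ by
\begin{multline}\label{nu}
\int g\,d\nu=\int_{\cC_c}\frac{dv}{2\pi i}\biggl[\sum_{n=1}^{n_v}(-u)^n\frac{\Pi(v+n)}{\Pi(v)}g(v,v+n)\\
-\int_{v+n_v+\frac12+i\R}u^{w-v}\frac{\Pi(w)}{\Pi(v)}\,\frac{g(v,w)\,dw}{2i\sin\pi(w-v)}\biggr],
\end{multline}
and form the Fredholm series
\begin{equation}\label{tau}
\tau(f;u):=\sum_{k\ge0}\frac1{k!}\int\det\Bigl(\frac1{w_i-v_j}\Bigr)_{1\le i,j\le k}\prod_{i=1}^k\nu(dv_i,dw_i).
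\end{equation}

\begin{theorem}\label{T3}
For every $f\in\cF_\beta$ there is a random positive measure $\mu$, with $\E\int e^{-zy}\mu(dy)=f(z)$ for $z>\beta$, such that for all $t>0$ and $x,r\in\R$,
\begin{equation}\label{main}
G_\mu(t,x,r)=\tau\bigl(e^{tz^2/2+xz}f(z);\,e^{t/24-r}\bigr).
\end{equation}
Any $c>\beta$ with $\Psi''(c)+t(c-\frac12)+x>0$ may be used. The function $\phi_\mu$ solves the KP equation (\ref{KP}).
\end{theorem}

\noindent\underline{\it Remark:} The choices $f=1$ and $f=\prod_j(z-b_j)^{-1}$ give back the narrow wedge and the spiked data. The simplest new case is $f=(z-a)/(z-b)$ with $a<b$, for which
$$
\mu(dy)=\delta_0(dy)+\gamma\,e^{B(y)+(b-\frac12)y}\,\mathbf 1_{y>0}\,dy .
$$
Here $B$ is a standard Brownian motion and $\gamma$ is an independent gamma variable of shape $b-a$. The choice $f=(z-b)^{-\kappa}$ gives spiked data of any real rank $\kappa>0$. For rational $f$ of the type in section 6 the measure $\mu$ is explicit; for the others it is a subsequential limit of explicit ones. We do not claim to list all random data leading to KP. In particular the two-sided Brownian data are not in this family.

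\medbreak

To prove Theorem \ref{T3}, we show that (\ref{tau}) is a KP $\tau$-function which is continuous in $f$ (section 5), identify it for a finite polymer (section 6), and take two limits (section 7).

\section{Moments of the stochastic heat equation}

We use the following known facts. By \cite{AKQ}, $Z(t,x)=\int\cZ(t,x|y)\mu(dy)$, where the fundamental solution $\cZ$ is positive and continuous, with mean $p_t(x-y)$. The law of $\cZ(t,x|y)/p_t(x-y)$ depends on $t$ only, and its moments are locally bounded in $t$. For fixed $(t,x)$, the processes $y\mapsto\cZ(t,x|y)$ and $y\mapsto\cZ(t,x-y|0)$ have the same law.

Put $k_n(t;w)=\E\prod_1^n\cZ(t,w_j|0)$. For $w_1\le\dots\le w_n$ this function equals
\begin{equation}\label{U}
U_n(t;w):=\int\prod_{i<j}\frac{z_i-z_j}{z_i-z_j-1}\prod_{j=1}^ne^{tz_j^2/2+w_jz_j}\frac{dz_j}{2\pi i},
\end{equation}
integrated over vertical lines with $\re z_j>\re z_{j+1}+1$. The formula is due to Borodin and Corwin \cite{BC}; for proofs see \cite{Gh,Ni}. Note that $U_n$ is entire in $w$ and that $\p_tU_n=\frac12\Delta U_n$. For deterministic $\mu$,
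\begin{equation}\label{M}
M_n^\mu(t,x):=\E Z(t,x)^n=\int k_n(t;x-y_1,\dots,x-y_n)\prod_1^n\mu(dy_j).
\end{equation}
For $\alpha=(i,j)$ we write $\p^\alpha=\p_t^i\p_x^j$, where $\p_x$ acts on functions of $w$ as $\sum_l\p_{w_l}$.

\begin{lemma}\label{L1}
The function $\p^\alpha k_n$ is continuous and is bounded by $C(1+|w|)^Ce^{-|w|^2/2t}$, locally uniformly in $t>0$.
\end{lemma}

\begin{proof}
A common translation of the $w_j$ preserves their order. Hence $\p^\alpha k_n$ is $\p^\alpha U_n$ evaluated at the increasing rearrangement of $w$. For ordered $w$, use the lines $\re z_j=-w_j/t+2(n-j)$ in (\ref{U}). On them each rational factor is bounded by $2$, and each exponential by $Ce^{-w_j^2/2t-t(\im z_j)^2/2}$.
\end{proof}

\begin{lemma}\label{L2}
Let $\mu\in\cX$ and $\eta\in C_b^\infty$. Then $G_{\mu+s\eta}$ is smooth in $(t,x,r,s)$ for $s$ near $0$. Each of its derivatives at $s=0$ is continuous in $\mu$, and real analytic along segments of $\cX$. Moreover, as $\ep\downarrow0$,
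\begin{equation}\label{exp}
G_{\ep(\mu+s\eta)}=\sum_{n=0}^m\frac{(-\ep)^n}{n!}e^{n(t/24-r)}M_n^{\mu+s\eta}+O(\ep^{m+1}),
\end{equation}
and this expansion may be differentiated in $(t,x,r,s)$ any number of times.
\end{lemma}

\begin{proof}
Let $p_1(y)I_n(y)$ be the $n$th Wiener chaos of $\cZ(1,0|y)$, so that $\E I_n(y)^2=2^{-n}\sqrt\pi/\Gamma(\frac{n+1}2)$. By Brownian scaling, $Z(t,x)$ has the law of
$$
Y_\mu(t,x)=\sum_{n\ge0}t^{n/4}\int I_n(y)\,p_1(y)\,\mu(x+\sqrt t\,y)\,dy .
$$
Hypercontractivity gives $\|I_n(y)\|_p\le(p-1)^{n/2}\|I_n(y)\|_2$ for $p\ge2$. So $Y_\mu$ is a smooth function of $(t,x)$ with values in every $L^p$, and its derivatives are continuous linear functions of $\mu\in C_b^\infty$. This also holds for complex $\mu$, and $\re Y_\mu\ge0$ if $\re\mu\ge0$.

All derivatives of $e^{-z}$ are bounded on $\re z\ge0$, so the chain rule gives smoothness and continuity. It also gives analyticity, since $\re\mu>0$ on a complex neighbourhood of any segment of $\cX$. Finally, if $R_m$ is the Taylor remainder of $e^{-z}$ after degree $m$, then $|R_m^{(j)}(z)|\le|z|^{\max(m+1-j,0)}$ on $\re z\ge0$. This yields (\ref{exp}) and its derivatives.
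\end{proof}

\section{Algebraic independence of the moments}

\begin{proposition}\label{P1}
Fix $t>0$ and $x$. The functions
\begin{equation}\label{X}
\p_x^jM_1^\mu(t,x)\quad(j\ge0),\qquad \p^\alpha M_n^\mu(t,x)\quad(n\ge2,\ \text{all }\alpha)
\end{equation}
of $\mu\in\cX$ are algebraically independent over $\R$.
\end{proposition}

\begin{proof}
Suppose that a non-zero polynomial in the quantities (\ref{X}) vanishes on $\cX$. Then it vanishes on all finite positive combinations of point masses: mollify such a measure, add a small constant, and pass to the limit with Lemma \ref{L1}. Among the non-zero polynomials vanishing on these atomic measures, choose $P$ of least degree.

Let $n$ be the highest moment occurring in $P$, and let $P_\alpha$ be the partial derivative of $P$ with respect to the variable $\p^\alpha M_n$. By minimality there is an atomic $\mu_0$ at which the values $\ell_\alpha$ of the $P_\alpha$ are not all zero. Put $\Lambda=\sum\ell_\alpha\p^\alpha$.

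Choose an open interval $I$ such that $x-I$ contains no atom of $\mu_0$. For $w\in I^n$, evaluate $P$ at $\mu_0+\sum_1^n\ep_j\delta_{x-w_j}$ and extract the coefficient of $\ep_1\cdots\ep_n$. Moments of order less than $n$ do not contain this monomial. The chain rule therefore gives
\begin{equation}\label{split}
n!\,\Lambda k_n(t;w)+\sum A(w_S)B(w_{S^c})=0 .
\end{equation}
The sum is finite, and in each term $S$ is a proper subset of $\{1,\dots,n\}$ containing $1$. By (\ref{U}) and (\ref{M}), once the order of its own variables is fixed, each factor $A$ or $B$ is the restriction of an entire function.

Thus each ordering $\sigma$ of $w_1,\dots,w_n$ turns (\ref{split}) into an identity between entire functions, which then holds on all of $\C^n$. Its first term is $n!\,\Lambda U_n(t;w_\sigma)$. Each of the other terms depends on $\sigma$ only through the orderings induced on $S$ and on $S^c$.

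Consider the $2^{n-1}$ orderings obtained by starting from $1$ and placing $2,\dots,n$ in turn at the far right, with sign $+$, or at the far left, with sign $-$. Add up the corresponding identities, each multiplied by the product of its signs. {\em All the terms $AB$ cancel.} To see this, let $j$ be the least element of $S^c$. Changing the choice made for $j$ moves $j$ past $1,\dots,j-1$, which all lie in $S$. It reverses the sign and preserves both induced orderings. (This is the orthogonality of Lie brackets to shuffles \cite{Ree}.) We are left with
\begin{equation}\label{W}
\Lambda W=0\ \text{ on }\C^n,\qquad W:=\sum_\sigma\pm\,U_n(t;w_\sigma).
\end{equation}

Put $Q(z)=\prod_{i<j}((z_i-z_j)^2-1)$. Applying $Q(\p_w)$ to $W$ clears all denominators in (\ref{U}), so all contours can be moved to the imaginary axis. Hence $Q(\p_w)W=T(\p_w)\prod_jp_t(w_j)$, with the polynomial
$$
T(z)=Q(z)\prod_{j=2}^n\Bigl(\prod_{i<j}\frac{z_i-z_j}{z_i-z_j-1}-\prod_{i<j}\frac{z_i-z_j}{z_i-z_j+1}\Bigr).
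$$
The $j$th bracket has a pole along $z_1-z_j=1$, so $T\ne0$. Since $W$ solves the heat equation, $\Lambda$ acts on it as $\ell(\p_w)$, where
$$
\ell(z)=\sum\ell_{(i,j)}\Bigl(\tfrac12\sum z_l^2\Bigr)^i\Bigl(\sum z_l\Bigr)^j .
$$
This polynomial is not zero: for $n\ge2$ the two power sums are algebraically independent, and for $n=1$ only $i=0$ occurs. So (\ref{W}) says that the non-zero constant coefficient operator $(\ell T)(\p_w)$ annihilates a Gaussian. Taking the Fourier transform gives a contradiction.
\end{proof}

\begin{corollary}\label{C1}
Any finite family of the functions (\ref{X}) has linearly independent differentials at some point of $\cX$.
\end{corollary}

\begin{proof}
The family is a polynomial map $X:C_b^\infty\to\R^d$. Choose a finite-dimensional subspace $E$, containing the constants, for which the Zariski closure of $X(E)$ has maximal dimension. This closure is irreducible, so it does not grow when $E$ is enlarged. It therefore contains $X(\cX)$, and by Proposition \ref{P1} it is the whole space. By the Jacobian criterion, $X|_E$ has rank $d$ on a dense subset of $E$. This subset meets the non-empty open set $E\cap\cX$.
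\end{proof}

\section{There is no PDE for general initial data}

\begin{proof}[Proof of Theorem \ref{T1}]
Apply Corollary \ref{C1} to $\p_x^jM_1$ with $j\le2k$, and to $\p^\alpha M_n$ with $|\alpha|\le k$ and $2\le n\le k+2$. By the heat equation, the first group determines the $k$-jet of $M_1$. Also, multiplication by $e^{nt/24}$ acts invertibly on $k$-jets. So there are $\mu_*\in\cX$ and directions $\eta_{n,\alpha}\in C_b^\infty$, for $2\le n\le k+2$ and $|\alpha|\le k$, such that at the given $(t,x)$
$$
\p_s\big|_{s=0}\,\p^{\alpha'}\bigl(e^{n't/24}M_{n'}^{\mu_*+s\eta_{n,\alpha}}\bigr)=\delta_{nn'}\delta_{\alpha\alpha'},\qquad1\le n'\le k+2,\quad|\alpha'|\le k .
$$
Let $J(\mu)$ be the determinant of the square matrix
$$
\Bigl(\p_s\big|_{s=0}\,\p_r^l\p^{\alpha'}G_{\mu+s\eta_{n,\alpha}}(t,x,r)\Bigr),
$$
with rows indexed by $0\le l\le k$, $|\alpha'|\le k$, and columns by $(n,\alpha)$. By (\ref{exp}) with $m=k+2$, its entries at $\mu=\ep\mu_*$ are
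$$
\ep^{n-1}\Bigl(\frac{(-1)^ne^{-nr}}{n!}(-n)^l\,\delta_{\alpha\alpha'}+O(\ep)\Bigr).
$$
The Vandermonde matrix $((-n)^l)$ is invertible, so $J(\ep\mu_*)\ne0$ for small $\ep$.

By Lemma \ref{L2}, $J$ is continuous, and analytic on the segment joining $\ep\mu_*$ to any other point of $\cX$. Hence $J\neq0$ on a dense open set. At a point $\mu$ of this set, apply the inverse function theorem on $\mu+\operatorname{span}(\eta_{n,\alpha})$. It shows that the derivatives $\p_r^l\p^{\alpha'}G$, which include all entries of $j^kG$, map every neighbourhood of $\mu$ onto a set with interior points. This proves (i).

For (ii), fix $k$ and $d$, and let $m_1,\dots,m_q$ be the monomials of degree at most $d$ in $t,x,r,j^kG$, with $G$ a differential indeterminate. They are linearly independent over the constants. By the Wronskian criterion \cite[Ch.~II, Theorem 1]{Ko}, there are partial derivatives $\delta_1,\dots,\delta_q$ in $(t,x,r)$, of suitable orders, such that $\det(\delta_im_j)$ is a non-zero differential polynomial.

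Suppose that $G_\mu$ satisfies an equation of order at most $k$ and degree at most $d$ on an open set. Then this determinant vanishes there. In particular it vanishes at a rational point $(t,x,r)$ at which it is still a non-zero polynomial in the derivatives of $G$. For given $k$, $d$ and such a point, the set of these $\mu$ is closed, and by (i) it has no interior. Baire's theorem completes the proof.
\end{proof}

\section{The KP equation for deterministic initial data}

\begin{proof}[Proof of Theorem \ref{T2}]
We test (\ref{KP}) on the second cumulant, as in \cite{LD}. Put $F=\log G_\mu$ and $\Sigma=M_2-M_1^2$. Since $M_3$ is locally bounded,
$$
F=-e^{t/24-r}M_1+\tfrac12e^{t/12-2r}\Sigma+O(e^{-3r}),
$$
locally uniformly in $(t,x)$, and this may be differentiated in $r$. Insert it in
$$
\KP(\phi_\mu)=\p_r^2\bigl(F_{rt}+\tfrac12F_{xx}+\tfrac1{24}F_{rrrr}+\tfrac14F_{rr}^2\bigr).
$$
The term in $e^{-r}$ vanishes by the heat equation, and there remains
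\begin{equation}\label{second}
\KP(\phi_\mu)=e^{t/12-2r}\bigl(M_1^2-(4\p_t-\p_x^2-1)\Sigma\bigr)+O(e^{-3r}).
\end{equation}

In (\ref{U}) with $n=2$, write the rational factor as $1+\int_0^\infty e^{-s(z_1-z_2-1)}ds$. With $d=|y-y'|$ and $\bar y=(y+y')/2$, this gives
\begin{gather*}
\Sigma=\iint\mu(dy)\mu(dy')\int_0^\infty e^s\,q(s+d/2)\,ds,\\
q(\sigma):=p_t(x-\bar y-\sigma)\,p_t(x-\bar y+\sigma).
\end{gather*}
Now $(4\p_t-\p_x^2)q=q''$ and $q'=-2\sigma q/t$, where primes denote $\p_\sigma$. Therefore
$$
(4\p_t-\p_x^2-1)\int_0^\infty e^sq\,ds=\Bigl[e^s(q'-q)\Bigr]_{s=0}^{\infty}=\Bigl(1+\frac dt\Bigr)p_t(x-y)p_t(x-y').
$$
Substituting in (\ref{second}) gives (\ref{defect}).

After integration against a test function of $(t,x)$, $\KP(\phi_\mu)$ is real analytic in $r$, because $G_\mu$ is holomorphic for $|\im r|<\pi/2$ and positive for real $r$. So if it vanishes on an interval of $r$, it vanishes for all $r$. Then the double integral in (\ref{defect}) vanishes, which forces $\mu$ to be a point mass. The converse is in \cite{QR}; it is also contained in Proposition \ref{P2} and Step 1 of section 7.
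\end{proof}

\section{A family of KP $\tau$-functions}

Mellin--Barnes kernels on wedges such as $\cC_c$ were used by Borodin, Corwin and Ferrari \cite{BCF} for the O'Connell--Yor polymer. The point of the next lemma is that the same contours work for the whole class $\cF_\beta$.

\begin{lemma}\label{L3}
Let $f\in\cF_\beta$, $c>\beta$ and $\kappa:=\Psi''(c)>0$. For $v\in\cC_c$, $\rho=|\im v|$, $1\le n\le n_v$ and $\re w\ge c$,
\begin{equation}\label{bounds}
\begin{gathered}
\Bigl|\frac{\Pi(v+n)}{\Pi(v)}\Bigr|\le\bigl(f(c)e^{-\kappa\rho/2}\bigr)^n,\qquad
\Bigl|\frac{\Pi(c)}{\Pi(v)}\Bigr|\le f(c)^\rho e^{-\theta\rho^3/3},\\
|\Pi(w)|\le\Pi(\re w).
\end{gathered}
\end{equation}
If $\re u>0$, and either $|u|f(c)<\frac12$ or $\theta>0$, then $|\nu|$ has finite moments of all orders, and (\ref{tau}) converges to a holomorphic function of $u$.
\end{lemma}

\begin{proof}
Since $\Psi'''\ge0$ on $(\beta,\infty)$, we have
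$$
\psi'(c)=\int_c^{c+1}\Psi''\ge\kappa,\qquad \psi(c)=\int_c^{c+1}\Psi'\ge\Psi'(c).
$$
With $\sigma_j=c+j-s>0$, integration of (\ref{class}) and (\ref{Pi}) gives
\begin{align*}
\psi(c+z)&=\psi(c)+\psi'(c)z+\frac{\theta z^2}2+\int\frac{z^2}{\sigma_0+z}\frac{\lambda(ds)}{\sigma_0^2},\\
\Psi(c+z)&=\Psi(c)+\Psi'(c)z+\frac{\kappa z^2}2+\frac{\theta z^3}6+\sum_{j\ge0}\int\frac{z^3}{\sigma_j+z}\frac{\lambda(ds)}{\sigma_j^3}.
\end{align*}
For $\sigma>0$, the real part of $z^l/(\sigma+z)$ has the sign of $\sigma\re z^l+|z|^2\re z^{l-1}$.

If $-|\im z|\le\re z\le0$, the first expansion therefore gives $|f(c+z)|\le f(c)e^{\kappa\re z}$. Apply this to $f(v),\dots,f(v+n-1)$ and use $n-1\le\rho$ to get the first bound. For $z=v-c$ we have $\re z^2=0$ and $\re z^3=2\rho^3$, and the second expansion gives the second bound. The third follows from the same expansion, taken at the point $\re w$ with $z$ imaginary.

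On the lines in (\ref{nu}) we have $c+\frac12<\re w\le c+\frac32$ and $|\sin\pi(w-v)|=\cosh\pi\im(w-v)$. So if $|u|f(c)<\frac12$, the two parts of $\nu$ have densities bounded by
\begin{equation}\label{dom}
2^{-n}e^{-\kappa\rho/2}\qquad\text{and}\qquad C\,2^{-\rho}e^{-\pi|\im(w-v)|/2}.
\end{equation}
If $\theta>0$, (\ref{bounds}) gives the same bounds, up to a constant, for every $u$ with $\re u>0$. Finally $|w_i-v_j|\ge\frac12$, so by Hadamard's inequality the determinant in (\ref{tau}) is at most $2^kk^{k/2}$.
\end{proof}

Say that $f_m\to f$ in $\cF_\beta$ if $\psi_m$ and $\psi_m'$ converge to $\psi$ and $\psi'$ at one real point, and if the finite measures
$$
\hat\lambda_m:=\theta_m\delta_{-\infty}+2(\beta+1-s)^{-3}\lambda_m(ds)
$$
converge weakly to $\hat\lambda$ on the compact interval $[-\infty,\beta]$.

\begin{corollary}\label{C2}
If $f_m\to f$ in $\cF_\beta$, $\Psi''(c)>0$ and $0<uf(c)<\frac12$, then $\tau(f_m;u)\to\tau(f;u)$.
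\end{corollary}

\begin{proof}
Both $\psi''(z)$ and $\Psi'''(z)$ are integrals against $\hat\lambda$ of continuous functions on $[-\infty,\beta]$, with value $1$ at $-\infty$. Hence $\psi_m\to\psi$ and, by (\ref{Pi}), $\Psi_m-\Psi_m(c)\to\Psi-\Psi(c)$, locally uniformly. Dominated convergence applies by (\ref{dom}).
\end{proof}

\begin{proposition}\label{P2}
For $t>0$, the right hand side of (\ref{main}) is smooth and satisfies Hirota's equation
\begin{equation}\label{Hirota}
\bigl(D_rD_t+\tfrac12D_x^2+\tfrac1{24}D_r^4\bigr)\tau\cdot\tau=0 .
\end{equation}
Where $\tau>0$, the function $\p_r^2\log\tau$ solves (\ref{KP}).
\end{proposition}

\begin{proof}
Replacing $f$ by $e^{tz^2/2+xz}f$ replaces $\theta$ by $\theta+t$. For $u=e^{t/24-r}$, it replaces $u^z\Pi(z)$ by a constant times $\Pi(z)e^{\vartheta(z)}$, where
$$
\vartheta(z)=\tfrac t6(z-\tfrac12)^3+\tfrac x2(z-\tfrac12)^2-r(z-\tfrac12).
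$$
Locally in $(t,x,r)$ we may keep $c$ fixed, and then $\nu$ depends on these variables only through the factor $e^{\vartheta(w)-\vartheta(v)}$. By Lemma \ref{L3} the series can be differentiated term by term.

For arbitrary constants $\ep_i$, the function
$$
\det\Bigl(\delta_{ij}+\frac{\ep_i\,e^{\vartheta(w_i)-\vartheta(v_i)}}{w_i-v_j}\Bigr)_{1\le i,j\le k}
$$
is the classical $k$-soliton solution of (\ref{Hirota}), with KP times $(-r,x/2,t/6)$; see \cite{MJD}. Take the coefficient of $\ep_1\cdots\ep_k$ in its bilinear equation, integrate each pair $(v_i,w_i)$ against $e^{\vartheta(v)-\vartheta(w)}\nu$, divide by $k!$ and sum over $k$. The result is (\ref{Hirota}) for (\ref{tau}). Dividing (\ref{Hirota}) by $2\tau^2$ and differentiating twice in $r$ gives (\ref{KP}).
\end{proof}

\section{The O'Connell--Yor polymer with gamma sources}

Let $a_1,\dots,a_H$ and $b_1,b_2,\dots$ be real numbers with
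\begin{equation}\label{ab}
a_i<b_j\qquad\text{for }j\le i\le H .
\end{equation}
For these pairs let $\gamma_{ij}$ be gamma variables of shape $b_j-a_i$ and scale $1$, and let $B_j$ be standard Brownian motions, all independent. With the convention $V_0\equiv0$, define
\begin{gather}
V_j^{(0)}=\delta_{j1},\qquad V_j^{(i)}=V_{j-1}^{(i-1)}+\gamma_{ij}V_j^{(i-1)}\quad(1\le i\le H),\label{sw}\\
V_j(0)=V_j^{(H)},\qquad dV_j(x)=(V_{j-1}+b_jV_j)\,dx+V_j\,dB_j(x).\label{oy}
\end{gather}
Since $V_j^{(i-1)}=0$ for $j>i$, no other $\gamma_{ij}$ is needed. Note that $V_{H+1}(0)=1$. Thus we run $H$ steps of the strict-weak polymer \cite{CSS,OO}, followed by the O'Connell--Yor polymer \cite{OY}. The means are
\begin{equation}\label{mean}
\E V_j(x)=\oint e^{xz}\frac{\prod_{i\le H}(z-a_i)}{\prod_{l\le j}(z-b_l)}\frac{dz}{2\pi i},
\end{equation}
over a large circle, because these integrals satisfy the averaged forms of (\ref{sw}) and (\ref{oy}).

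\begin{proposition}\label{P3}
Let $0\le H<N$, $x>0$ and $c>\max_{j\le N}b_j$. Then for all small $u>0$,
\begin{equation}\label{finite}
\E e^{-uV_N(x)}=\tau(f;u),\qquad f(z)=e^{xz}\frac{\prod_{i\le H}(z-a_i)}{\prod_{j\le N}(z-b_j)} .
\end{equation}
\end{proposition}

\begin{proof}
The function $f$ is of the form (\ref{class}), with $\theta=0$ and with $\lambda$ having the density $\sum_{i\le H}\mathbf 1_{(a_i,b_i]}+\sum_{H<j\le N}\mathbf 1_{(-\infty,b_j]}$. By (\ref{Pi}),
\begin{equation}\label{PiGamma}
\Pi(z)=e^{xz(z-1)/2}\,\frac{\prod_i\Gamma(z-a_i)}{\prod_j\Gamma(z-b_j)} .
\end{equation}
Let $c$ and the parameters range over compact sets, the parameters being possibly complex. For $v\in\cC_c$ with $\rho=|\im v|$ large, we have $|f(v+j)|\le Ce^{-x(\rho-j)}$, and Stirling's formula gives $|\Pi(v)|^{-1}\le e^{C\rho}$. Also $\Pi$ is bounded on vertical strips to the right of the $a_i$. So for small $u$ we have exponential bounds of the type (\ref{dom}), whatever the sign of $\Psi''(c)$. These justify all contour shifts below.

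\smallskip
{\em Step 1: an operator.} Let $\Omega$ be the region to the right of $\cC_{c+1/4}$. Let $\mathcal H$ be the Hilbert space of holomorphic functions on $\Omega$ which are square integrable for the area measure with weight $(1+|\zeta|)^{-4}$. At a fixed distance from $\p\Omega$, evaluation at $w$ has norm $O((1+|w|)^2)$. For $g\in\mathcal H$ put
$$
Sg(v)=\sum_{l=1}^{n}(-u)^l\frac{\Pi(v+l)}{\Pi(v)}g(v+l)-\int_{v+n+\frac12+i\R}u^{w-v}\frac{\Pi(w)}{\Pi(v)}\frac{g(w)\,dw}{2i\sin\pi(w-v)} .
$$
By the residue theorem this does not depend on $n\ge0$, as long as the line lies in $\Omega$. Hence $Sg$ is meromorphic on and to the right of $\cC_{c-1/2}$, with poles there at the $b_j$ only. From $\Pi(v+1)=f(v)\Pi(v)$ we get
\begin{equation}\label{diff}
Sg(v)=-uf(v)\,(g+Sg)(v+1).
\end{equation}
The operator
$$
Kg(\zeta)=\int_{\cC_c}\frac{Sg(v)}{\zeta-v}\frac{dv}{2\pi i}=\int\frac{g(w)}{\zeta-v}\,\nu(dv,dw)
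$$
is an integral of rank one operators on $\mathcal H$, convergent in trace norm, and $\det(I+K)=\tau(f;u)$. Replacing $\cC_c$ by $\cC_{c'}$, with $c\le c'\le c+\frac18$, does not change $K$. So for small $u$, $\tau(f;u)$ does not depend on the choice of $c>\max b_j$.

\smallskip
{\em Step 2: reduction to rank $N$.} Assume that the $b_j$ are distinct, that they lie in $(c-\frac14,c)$, and that they exceed all the $a_i$. Define
$$
Ag(\zeta)=\int_{\cC_{c-1/2}}\frac{uf(v)g(v+1)}{\zeta-v}\frac{dv}{2\pi i},\qquad
K_0g(\zeta)=\sum_{i=1}^N\frac{\Res_{b_i}Sg}{\zeta-b_i}.
$$
The $k$th term of $\det(I+A)$ is an integral of $\det\bigl((v_i+1-v_j)^{-1}\bigr)\prod f(v_i)$. To the left of $\cC_{c-1/2}$ the function $f$ is holomorphic and decays exponentially. Translating the contours to $-\infty$ in small steps, we find $\det(I+A)=1$.

In the definition of $K$, move the contour to $\cC_{c-1/2}$ and use (\ref{diff}):
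$$
Kg(\zeta)=K_0g(\zeta)-Ag(\zeta)-\int_{\cC_{c-1/2}}\frac{uf(v)\,Sg(v+1)}{\zeta-v}\frac{dv}{2\pi i}.
$$
For $y\in\cC_{c+1/2}$, Cauchy's formula gives
$$
Sg(y)-Kg(y)=\int_{\cC_{c+1}}\frac{Sg(v)}{v-y}\frac{dv}{2\pi i}.
$$
The right hand side is bounded and holomorphic on and to the left of $\cC_{c+1/2}$. It therefore contributes nothing to the preceding integral, in which $Sg$ may be replaced by $Kg$. Thus $(I+A)(I+K)=I+K_0$, and $\tau(f;u)=\det(I+K_0)$. Computing the residues with $n=0$, we obtain
\begin{equation}\label{small}
\tau(f;u)=\det\biggl(\delta_{ij}-\int_{b_i+\frac12+i\R}\frac{u^{w-b_i}\,\Pi(w)}{\Pi'(b_i)(w-b_j)}\,\frac{dw}{2i\sin\pi(w-b_i)}\biggr)_{1\le i,j\le N}.
\end{equation}
By Appendix 1 this determinant equals $\E e^{-uV_N(x)}$.

\smallskip
{\em Step 3: general parameters.} The set (\ref{ab}) is open and convex. Join the given parameters by a segment to parameters of the kind treated in Step 2. By Step 1 we may use a value of $c$ exceeding all parameters along the segment. For small $u$, the right hand side of (\ref{finite}) is analytic along the segment, by the bounds above. So is the left hand side, which is the integral of a bounded function against gamma and Cameron--Martin densities. The two sides agree near one end, hence everywhere.
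\end{proof}

\section{Integrable initial data for the KPZ equation}

\begin{proof}[Proof of Theorem \ref{T3}]
By Proposition \ref{P2}, it suffices to construct $\mu$ with the stated mean and to prove (\ref{main}). Fix $t,x,c$ as in the theorem and put $f_{t,x}=e^{tz^2/2+xz}f$. By Lemma \ref{L3}, both $\E e^{-uZ(t,x)}$ and $\tau(f_{t,x};u)$ are holomorphic for $\re u>0$. So we may assume $0<uf_{t,x}(c)<\frac12$.

\smallskip
{\em Step 1: rational $f$.} Let $f=\prod_{i\le H}(z-a_i)/\prod_{j\le N}(z-b_j)$, with $H\le N$, $b_j\le\beta$ and (\ref{ab}). Put
\begin{equation}\label{mu}
\mu(dy)=\mathbf 1_{H=N}\,\delta_0(dy)+V_N(y)\mathbf 1_{y>0}\,dy .
\end{equation}
By (\ref{mean}), the Laplace transform of $\E\mu$ is $f$.

Add $m$ further levels with $b_{N+1}=\dots=b_{N+m}=-L$, where $L=\sqrt{m/t}$. Solving the last $m$ equations (\ref{oy}) by variation of constants gives
$$
L^mV_{N+m}(x+tL)=\int\cZ_m(y)\,\mu(dy),
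$$
where $\cZ_m$ is independent of $\mu$ and is given by
$$
\cZ_m(y)=L^me^{-(L+\frac12)(x+tL-y)}\int e^{\sum_{l=1}^m(B_{N+l}(s_l)-B_{N+l}(s_{l-1}))}\,ds_1\cdots ds_{m-1}.
$$
The integral is over $y=s_0<s_1<\dots<s_m=x+tL$.

After reversal of the Brownian motions, $\cZ_m$ is the O'Connell--Yor partition function in the intermediate disorder scaling. As $m\to\infty$, its finite-dimensional distributions converge to those of $\cZ(t,x-y|0)$, that is, to those of $\cZ(t,x|y)$. This limit theorem is due to Moreno Flores, Quastel and Remenik, see \cite[Proposition 3.7]{CH}; it is proved in \cite{Ni} and in \cite[Theorem 3.9]{GRSS}.

Put $g_m(z)=e^{tLz}(1+z/L)^{-m}$. The mean of $\cZ_m(y)$ is the gamma density of shape $m$ and rate $L$ at the point $x+tL-y$, and it tends to $p_t(x-y)$. Moreover $e^{cy}\E\cZ_m(y)$ is $e^{cx}g_m(c)$ times the corresponding density of rate $L+c$, so it is bounded uniformly in $y$ and in large $m$. Apply Appendix 2, conditionally on $\mu$, to the processes $e^{cy}\cZ_m(y)$ and the finite measure $e^{-cy}\mu(dy)$. It shows that $L^mV_{N+m}(x+tL)$ converges in law to $Z(t,x)$.

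On the other hand, $\tau(Cf;u)=\tau(f;Cu)$ for constants $C>0$, so Proposition \ref{P3} gives
$$
\E\exp\bigl(-uL^mV_{N+m}(x+tL)\bigr)=\tau(e^{xz}g_mf;u)
$$
for sufficiently small $u$. Now $g_m\to e^{tz^2/2}$ in $\cF_\beta$, since its measure $\hat\lambda$ is carried by $[-\infty,-L]$ and has mass $m/(\beta+1+L)^2\to t$. So for large $m$, Lemma \ref{L3} extends the last identity analytically to our value of $u$. Corollary \ref{C2} then yields (\ref{main}).

Multiplying $\mu$ by $C>0$ and translating it by $y_0$, we obtain the theorem for $Ce^{-y_0z}f(z)$ as well.

\smallskip
{\em Step 2: general $f$.} The functions
$$
Ce^{-y_0z}\prod_{i=1}^N\frac{z-a_i}{z-b_i},\qquad a_i<b_i\le\beta,
$$
are covered by Step 1, because (\ref{ab}) holds once the pairs are ordered so that $b_1\ge\dots\ge b_N$. They are dense in $\cF_\beta$. Indeed, $l$ copies of the density $\mathbf 1_{(s-q/l,s]}$ approximate the point mass $q\delta_s$, finite sums of point masses on $(-\infty,\beta]$ approximate any $\hat\lambda$, and $C,y_0$ adjust the affine part of $\psi$.

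Let $f_m\to f$ be functions of this form, with data $\mu_m$ and solutions $Z_m$. Since $\E\int e^{-cy}\mu_m(dy)=f_m(c)$ is bounded, a subsequence of the $\mu_m$ converges in law, for the vague topology, to a random measure $\mu$. We fix this subsequence once, for all $(t,x)$. The function $\cZ(t,x|\cdot)$ is continuous, and
$$
\E\int_{|y|>R}\cZ(t,x|y)\,\mu_m(dy)\le f_m(c)\sup_{|y|>R}e^{cy}p_t(x-y),
$$
which tends to $0$ as $R\to\infty$, uniformly in $m$. The same holds for $\mu$, by Fatou's lemma. Hence $Z_m(t,x)\to Z(t,x)$ in law, and Corollary \ref{C2} gives (\ref{main}).

It remains to find $\E\mu$. From (\ref{nu}) and (\ref{tau}),
$$
\tau(f_{t,x};u)=1-u\int_{\cC_c}f_{t,x}(v)\frac{dv}{2\pi i}+O(u^{3/2}),\qquad u\downarrow0 .
$$
So $\E Z(t,x)$ equals this integral. The same is true for $Z_m$, and (\ref{bounds}) shows that $\E Z_m(t,x)\to\E Z(t,x)$. By the continuity theorem for Laplace transforms, $\E\mu_m$ converges vaguely to a measure $\bar\mu$ with transform $f$. By Fatou's lemma, $\E\mu\le\bar\mu$. Both measures give the same finite integral to the positive function $p_t(x-\cdot)$, so they are equal. This completes the proof.
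\end{proof}

\section{Appendix 1}

\begin{lemma}
Let the $b_j$ be distinct, at mutual distances less than $\frac14$, and larger than all the $a_i$. Then $\E e^{-uV_N(x)}$ equals the determinant in (\ref{small}), with $\Pi$ given by (\ref{PiGamma}).
\end{lemma}

\begin{proof}
First consider the recursion (\ref{sw}) alone, with $H'\ge N$ steps, and choose $\ell$ with $a_i<\ell<b_j$ for all $i,j$. Put $\Theta(w)=u^w\prod_{i\le H'}\Gamma(w-a_i)$. O'Connell and Ortmann \cite[Section 2]{OO} proved that
$$
\E e^{-uV_N^{(H')}}=\frac1{N!}\int_{(\ell+i\R)^N}\frac{\prod_{i,j}\Gamma(b_i-w_j)}{\prod_{i\ne j}\Gamma(w_i-w_j)}\prod_{j=1}^N\frac{\Theta(w_j)}{\Theta(b_j)}\frac{dw_j}{2\pi i}.
$$
We turn this into a determinant as in \cite{BCR,OO}. Let $\tilde\Pi(w)=\Theta(w)/\prod_j\Gamma(w-b_j)$. By the identity $\Gamma(s)\Gamma(-s)=-\pi/(s\sin\pi s)$ and Cauchy's determinant formula, the integrand equals
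$$
\det\Bigl(\frac{-\pi}{\sin\pi(w_j-b_i)}\Bigr)\det\Bigl(\frac1{w_j-b_i}\Bigr)\prod_{j=1}^N\frac{\tilde\Pi(w_j)}{\tilde\Pi'(b_j)} .
$$
Andr\'eief's identity gives an $N\times N$ determinant of single integrals over $\ell+i\R$. In the $(i,j)$ entry, move the line to $b_i+\frac12+i\R$. The zeros of $\tilde\Pi$ cancel all poles on the way, except the one at $w=b_i$ when $i=j$, which contributes $\delta_{ij}$. We obtain the determinant in (\ref{small}), with $\tilde\Pi(w)$ in place of $u^w\Pi(w)$.

Now take $H'=H+\lfloor xR\rfloor$ and $a_i=-R$ for $i>H$, replace $u$ by $uR^{-\lfloor xR\rfloor}$, and let $R\to\infty$. The Markov chain $i\mapsto R^{-i}V^{(H+i)}$, $i\ge0$, has increments with conditional means $(V_{j-1}+b_jV_j)/R$ and conditional covariances $\delta_{jl}V_j^2(R+b_j)/R^2$. Their fourth moments are $O(R^{-2})$ on bounded sets. By the diffusion approximation theorem \cite[Ch.~7, \S4]{EK}, the chain at step $\lfloor xR\rfloor$ converges in law to the solution $V(x)$ of (\ref{oy}).

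In the determinant, the new steps contribute to $\tilde\Pi$, up to a constant, the factor
$$
\Bigl(\frac{\Gamma(R+w)}{\Gamma(R)R^w}\Bigr)^{\lfloor xR\rfloor}\longrightarrow e^{xw(w-1)/2}.
$$
For $y>0$ we have
$$
-2\log\Bigl|\frac{\Gamma(y+is)}{\Gamma(y)}\Bigr|=\sum_{l\ge0}\log\Bigl(1+\frac{s^2}{(y+l)^2}\Bigr)\ge\sum_{l\ge0}\frac{s^2}{(|s|+y+l)^2}\ge\frac{s^2}{|s|+y}.
$$
So for any $q>0$, this factor is at most $C_qe^{-q|\im w|}$ on the lines of integration, for all large $R$. The other factors grow at most exponentially, and dominated convergence finishes the proof.
\end{proof}

\section{Appendix 2}

\begin{lemma}
Let $X_m$ and $X$ be non-negative measurable processes on $\R$. Suppose that $X_m\to X$ in finite-dimensional distributions, that $\E X_m(y)\to\E X(y)$ for each $y$, and that $\sup_{m,y}\E X_m(y)<\infty$. Then $\int X_m\,d\omega\to\int X\,d\omega$ in law, for every finite measure $\omega$.
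\end{lemma}

\begin{proof}
We may take $\omega$ to be a probability measure. Let $y_1,y_2,\dots$ be independent samples from it, independent of the processes. Then $X_m(y_1)\to X(y_1)$ in law, and the means converge, so these variables are uniformly integrable. Truncation at height $T$ gives
$$
\E\Bigl|\frac1k\sum_{l=1}^kX_m(y_l)-\int X_m\,d\omega\Bigr|\le\frac T{\sqrt k}+2\,\E(X_m(y_1)-T)_+ ,
$$
and likewise for $X$. Hence the left hand side tends to $0$ as $k\to\infty$, uniformly in $m$. For fixed $k$ the sample averages converge in law, and the lemma follows.
\end{proof}

\end{document}
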